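\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\hyp}{\mathbf{H}}
\newcommand{\real}{\mathbf{R}}
\newcommand{\complex}{\mathbf{C}}
\newcommand{\integer}{\mathbf{Z}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Isom}{\operatorname{Isom}}

\begin{document}

\title[Seifert fibrations and geometric transitions]{Seifert fibrations and
transitions from hyperbolic to anti-de Sitter geometry in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J. Danciger found that collapsing hyperbolic cone structures on a
3-manifold can sometimes be continued to anti-de Sitter ones.
Beyond dimension three, the known examples of such a transition are
cusped 4-manifolds.
We prove that a closed manifold of dimension $n \geq 4$ supports a
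transition with cone angles at most $2\pi$ if and only if it is Seifert
fibered over a hyperbolic $(n-1)$-orbifold.
We also construct a transition on $N \times S^1$ for every complete
hyperbolic manifold $N$ of finite volume.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be an $n$-dimensional real vector space with a quadratic form
$q(x) = \langle x, x \rangle$ of signature $(n-1,1)$.
One sheet $\hyp$ of $\{ q = -1 \}$ is the hyperbolic space of dimension $n-1$.
For a real number $s$, put
\[
 Q_s(x,\tau) = q(x) + s\tau^2, \qquad (x,\tau) \in V \oplus \real,
\]
and let $X_s$ be the component containing $\hyp$ of the set of rays on which
$Q_s$ is negative.
It is the hyperbolic $n$-space if $s > 0$, and the anti-de Sitter $n$-space
if $s < 0$.
In both cases we write $G_s$ for its isometry group.
The space $X_0$, with the group $G_0$ of the maps
\[
 (x,\tau) \mapsto (Ax, \pm\tau + \lambda(x)), \qquad
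 A \in \Isom(\hyp), \quad \lambda \in V^*,
\]
is the half-pipe space of Danciger \cite{Danciger}.

A \emph{transition} on a manifold is a continuous family of cone structures
modeled on $(G_s, X_s)$, with $s$ running through an interval about $0$.
The singular set is spacelike.
On the hyperbolic side the cone angles are at most $2\pi$, and they tend to
$2\pi$ as the structure collapses.
The precise definition is in \S\ref{subsec:Def}.
Manifolds are connected, and $n \geq 4$ unless we say otherwise.

In dimension three, Danciger constructed transitions on some Seifert manifolds
and on Anosov torus bundles \cite{Danciger, DancigerIdeal}, and Diaf
\cite{Diaf} on doubles of convex cores.
Riolo and Seppi \cite{RioloSeppi} asked whether the phenomenon occurs in higher
dimensions, where hyperbolic structures are much more rigid.
They showed that it does on $N \times S^1$, when $N$ is a cusped 3-manifold
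tessellated by ideal right-angled cuboctahedra.
Their proof, like the degeneration found earlier by Martelli and Riolo
\cite{MartelliRiolo}, depends on one particular family of 4-polytopes due to
Kerckhoff and Storm \cite{KerckhoffStorm}.
To our knowledge, no example has been given on a closed manifold of dimension
at least four, or on a manifold of finite volume of dimension at least five.

Our first aim is to answer this question in all dimensions.
We show in Theorem~\ref{Thm:Seifert} that every closed manifold which is
Seifert fibered over a hyperbolic orbifold supports a transition.
Nothing is assumed about the base or the Euler class.
For products there is a more direct construction, which allows cusps and gives
singularities of the simple type considered in \cite{RioloSeppi}.
It is given in Theorem~\ref{Thm:Product}.

We do not deform a holonomy representation.
We place the manifold, locally, as a fixed polyhedron in a projective space of
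large dimension, and vary only the ambient quadratic form.
The faces then match for every $s$, and the difficulty is to keep the cone
angles below $2\pi$.
For this we adapt an idea of Petrunin \cite{Petrunin}, who approximated
Riemannian manifolds by intersections of convex polyhedral hypersurfaces.
As in his work, we modify the second fundamental form in the manner of Nash and
Gromov \cite[3.1.5]{Gromov}.

Our second aim is the converse.
We show that the degenerate lines of the half-pipe structure extend across the
singular set to a transversely hyperbolic foliation.
Such foliations were classified by Thurston, see Epstein \cite{Epstein}.
Besides Seifert fibrations there is a solvable family in dimension four, and we
exclude it by using the bound on the cone angles.
This leads to the complete list of closed manifolds supporting a transition in
Theorem~\ref{Thm:Main}.

Section 2 contains the constructions, and Section 3 the converse.

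\section{Regeneration}

\subsection{Transitions of cone structures}\label{subsec:Def}

Let $M$ be a closed PL $n$-manifold, decomposed into finitely many convex cells.
The cells of dimension $n-1$ and $n-2$ are called \emph{facets} and
\emph{ridges}.
A \emph{cone structure} modeled on $X_s$ realizes each $n$-cell as a compact
convex polytope in $X_s$.
It realizes the identification along each facet by an element of $G_s$ which
puts the two adjacent polytopes on opposite sides.
A ridge is \emph{regular} if the polytopes around it close up to an embedded
neighborhood of its interior, and \emph{singular} otherwise.

The fibers of the projection $X_0 \to \hyp$ are called \emph{vertical lines}.
With the normalization $q(x) = -1$, the form $|d\tau|$ is a $G_0$-invariant
length element on them.
A polytope in $X_0$ is \emph{vertical} if its linear span contains $(0,1)$, and
\emph{spacelike} otherwise.

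A \emph{transition} on $M$ is a family of cone structures modeled on $X_s$,
$|s| < \varepsilon$, on a fixed decomposition of $M$.
We require that the polytopes and the gluing maps be continuous in $s$, and that
\begin{enumerate}
\item[(T1)] every ridge which is vertical at $s = 0$ be regular for all $s$;
\item[(T2)] for $s > 0$ the cone angles be at most $2\pi$, and tend to $2\pi$
as $s \to 0$.
\end{enumerate}
Off the singular ridges this is a continuous path of real projective structures,
as in \cite{Danciger, RioloSeppi}.
The parameter $t$ of \cite{RioloSeppi} is related to ours by $s = t|t|$.
We say that a topological manifold \emph{supports} a transition if it is
homeomorphic to such an $M$.

We shall use several times the vector
\begin{equation}\label{eq:normal}
 \mathbf{n}_s = \frac{(-sv, 1)}{\sqrt{1 + s\,q(v)}}.
\end{equation}
It is $Q_s$-orthogonal to the hyperplane $\{ \tau = \langle v, x \rangle \}$,
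it satisfies $Q_s(\mathbf{n}_s) = s$, and it is analytic in $(s,v)$ near $s=0$,
where it equals $(0,1)$.

Let $\rho$ be a ridge which is spacelike at $s = 0$.
Choose a hyperplane through $\rho$, continuous in $s$ and spacelike at $s=0$.
Take a unit normal to $\rho$ in this hyperplane, together with the vector
\eqref{eq:normal}.
These give coordinates $(\xi, \tau)$ on the plane transverse to $\rho$,
continuous in $s$, in which the metric is $d\xi^2 + s\,d\tau^2$.

\begin{lemma}\label{Lem:Wedge}
In a transition, the cross section of such a ridge at $s = 0$ is obtained from
the $(\xi,\tau)$-plane by removing a wedge
\[
 \{ \xi > 0, \ (m - a)\xi < \tau < m\xi \}, \qquad a \geq 0,
\]
and gluing its sides by vertical translations.
\end{lemma}

\begin{proof}
Develop the cells about $\rho$ counterclockwise, starting from a ray
$\{\tau = m\xi, \ \xi > 0\}$.
If $s > 0$ and the cone angle is $\alpha$, the holonomy is
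\[
 \begin{pmatrix}
 \cos\alpha & -\sqrt{s}\,\sin\alpha \\
 \sin\alpha/\sqrt{s} & \cos\alpha
 \end{pmatrix}.
\]
This matrix converges as $s \to 0$.
By (T2), the limit is $(\xi,\tau) \mapsto (\xi, \tau - a\xi)$ with
$a = \lim (2\pi - \alpha)/\sqrt{s} \geq 0$.
For small $s > 0$, the development makes one full turn, less the sector in
$\{ \xi > 0 \}$ between the initial ray and its image.
By continuity the same holds at $s = 0$.
\end{proof}

For small $s < 0$ the holonomy about $\rho$ is a boost, so a singular ridge is a
tachyon in the sense of \cite{Danciger}.

Our source of families is the following.
Let $E$ be a Euclidean vector space, whose inner product is denoted by a dot.
On $W = V \oplus E$ we again write $Q_s(x,y) = q(x) + s|y|^2$.

\begin{lemma}\label{Lem:Family}
Suppose that the cell complex $M$ is locally realized by convex polytopes in the
set of rays of $W$ lying over $\hyp$, and that two local realizations differ by
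an element of $\Isom(\hyp) \times O(E)$.
Suppose also that
\begin{enumerate}
\item the span of each $n$-cell meets $E$ in a line, and the span of each facet
meets $E$ only in $0$;
\item the fibers of the local projections $M \to \hyp$ are one dimensional
manifolds.
\end{enumerate}
Then for small $|s|$ the forms $Q_s$ define cone structures on $M$, analytic in
$s$.
All ridges are spacelike at $s=0$, and all cone angles tend to $2\pi$.
\end{lemma}

\begin{proof}
Let $T$ be the span of an $n$-cell, and $e$ a unit vector in $T \cap E$.
The points of $T$ are $(x, \tau e + Lx)$, where $L : V \to e^{\perp}$ is linear.
Thus
\[
 Q_s|_T = q(x) + s|Lx|^2 + s\tau^2.
\]
Write $|Lx|^2 = \langle x, Sx \rangle$ with $S$ self-adjoint for $q$.
The map $(x,\tau) \mapsto ((1+sS)^{1/2}x, \tau)$ is an isometry from $T$ to
$(V \oplus \real, Q_s)$, analytic in $s$.
For small $|s|$ it realizes the cell as a polytope in $X_s$.

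A facet is thereby realized in two hyperplanes, both spacelike at $s=0$, with an
isometry between them.
We extend the isometry by sending one normal \eqref{eq:normal} to plus or minus
the other, choosing the sign so that the polytopes lie on opposite sides.
The extension is analytic in $s$ and belongs to $G_s$, also when $s = 0$.

In the coordinates $(\xi,\tau)$, a cell at a ridge is a convex sector, and at
$s=0$ we have $\xi \neq 0$ on both of its sides.
Its angle therefore tends to $\pi$ if it contains a vertical ray at $s=0$, and
to $0$ otherwise.
By (2), exactly two sectors at each ridge contain a vertical ray.
\end{proof}

\subsection{An immersion with definite second fundamental forms}

Let $M$ be a closed smooth $n$-manifold which is \emph{Seifert fibered over a
hyperbolic orbifold}.
This means that $M$ is foliated by circles with finite holonomy, and that the
leaves are locally the fibers of submersions $x$ to $\hyp$ which differ by
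isometries.
Let $g$ be the pull-back of the metric of $\hyp$, and let $Z$ be a nowhere
vanishing vector field along the leaves, defined up to sign.

Consider a smooth map $y : M \to E$ with $Zy \neq 0$, and the local map
$f = (x,y)$ to $W$.
Let $T_p \subset W$ be the span of $f(p)$ and the image of $df_p$.
It projects onto $V$ and meets $E$ in the line through $Zy$.
Hence
\[
 W = T_p \oplus \mathcal{N}_p, \qquad
 \mathcal{N}_p = (Zy(p))^{\perp} \subset E.
\]
The second derivative of $f$ modulo $T_p$ is a symmetric tensor $\II$ on $M$
with values in $\mathcal{N}$.
Take local coordinates in $\hyp \times \real$ in which $Z$ is the unit field on
the second factor, and let $\nabla$ be the product connection.
Since $\nabla^2 x = g\,x$, subtracting $g f$ from $\nabla^2 f$ gives
\begin{equation}\label{eq:II}
 \II = (\nabla^2 y - g\,y)^{\perp},
\end{equation}
where $\perp$ is the orthogonal projection to $\mathcal{N}$.
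We put
\[
 B(vw, v'w') = \II(v,w) \cdot \II(v',w').
\]
This is a section of $\Sym^2(\Sym^2 T^*M)$.
In each fiber of this bundle, let $\mathcal{C}$ be the convex cone generated by
the tensors $h \otimes h$ with $h$ positive semidefinite.
It has nonempty interior.

\begin{lemma}\label{Lem:Interior}
One can choose $E$ and $y$ so that $B$ lies in the interior of $\mathcal{C}$ at
every point.
\end{lemma}

\begin{proof}
The Gauss map
\[
 R_B(v,w,v',w') = B(vv', ww') - B(vw', wv')
\]
sends $\Sym^2(\Sym^2 T^*_pM)$ onto the space of algebraic curvature tensors.
Its kernel is $\Sym^4 T^*_pM$.
Let $\mathcal{K}$ be the image of $\mathcal{C}$.
The interior of $\mathcal{K}$ is the image of the interior of $\mathcal{C}$.
It contains the tensor of constant curvature one for any inner product.
Indeed, the average of an interior point over the orthogonal group is an
interior point of constant curvature, and scalar curvature is positive in the
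interior of $\mathcal{K}$.

We first put $R_B$ in the interior of $\mathcal{K}$.
Normalize $Z$ so that it generates a circle action near each leaf.
By the slice theorem, $M$ is covered by finitely many invariant open sets
$U_\alpha = S^1 \times_{F_\alpha} D_\alpha$, where $F_\alpha$ is a finite cyclic
group and $D_\alpha$ is a disc.
Multiply the angle on $S^1$ by a common multiple of the orders of the
$F_\alpha$, and rescale $Z$ by a constant.
We obtain functions $\theta_\alpha : U_\alpha \to \real/2\pi\integer$ with
$Z\theta_\alpha = \pm 1$.
Take smooth functions $\chi_\alpha$ supported in $U_\alpha$ and constant on
leaves, with $\sum \chi_\alpha^2 = 1$.
For a large constant $\kappa$, set
\[
 u = (\chi_\alpha e^{i\theta_\alpha})_\alpha, \qquad y = (\kappa, u).
\]
Then $|u| = 1$, and locally $Zu = Ju$ for a constant orthogonal complex
structure $J$.
By \eqref{eq:II}, we have $\II(v,Z) = (0, J\,du(v))$ for every $v$, and in
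particular $\II(Z,Z) = (0,-u)$.
Differentiating $|u|^2 = 1$ twice, we also have
\[
 \II(v,w) \cdot \II(Z,Z) = du(v) \cdot du(w) + g(v,w).
\]
It follows that
\begin{equation}\label{eq:mixed}
 R_B(v,Z,w,Z) = g(v,w).
\end{equation}
Moreover $B$ is the sum of $\kappa^2 g \otimes g$ and a tensor independent of
$\kappa$.

Take a $g$-orthonormal frame $v_1, \dots, v_{n-1}$ of a fixed complement to $Z$,
and put $v_n = \kappa Z$.
In this frame, the components of $\kappa^{-2}R_B$ without the index $n$ are
those of constant curvature one up to $O(\kappa^{-2})$.
The components with one index $n$ are $O(\kappa^{-1})$.
Those with two are exactly those of constant curvature one, by
\eqref{eq:mixed}.
So for large $\kappa$, the tensor $R_B$ is everywhere interior to $\mathcal{K}$.

Next choose finitely many functions $\varphi_l$ on $M$ such that the tensors
$d\varphi_l^4 = d\varphi_l^2 \otimes d\varphi_l^2$ span $\Sym^4 T^*M$ at every
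point.
They belong to $\mathcal{C}$.
At a given point there is an interior point $B'$ of $\mathcal{C}$ with
$R_{B'} = R_B$, and we can write $B' = B + \sum c_l \, d\varphi_l^4$.
Hence
\begin{equation}\label{eq:target}
 B + K^2 \sum_l d\varphi_l^4
\end{equation}
is interior to $\mathcal{C}$ there as soon as $K^2 \geq \max c_l$.
By compactness, one $K$ works on all of $M$.

Finally, append to $y$ the complex coordinates
$K\mu^{-2}e^{i\mu\varphi_l}$, where $\mu$ is large.
These functions and their first derivatives are $O(\mu^{-1})$.
Their Hessians are $-Ke^{i\mu\varphi_l}d\varphi_l^2 + O(\mu^{-1})$.
By \eqref{eq:II}, the new tensor $B$ converges uniformly to \eqref{eq:target}
as $\mu \to \infty$.
\end{proof}

The line bundle $\mathcal{L}$ tangent to the leaves may be nontrivial.
We therefore add to $E$ a copy of $\mathcal{L}$, with its flat orthogonal
structure, and give $y$ the component zero in it.
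Now $E$ is a flat bundle, and $f$ is locally defined up to
$\Isom(\hyp) \times O(E)$.
Since $\mathcal{N} \oplus \mathcal{L} \cong E$, the bundle $\mathcal{N}$ is
stably trivial.

\begin{lemma}\label{Lem:Frame}
After adding further zero coordinates to $y$, there is a smooth frame
$\nu_1, \dots, \nu_r$ of $\mathcal{N}$ such that every form $\nu_i \cdot \II$
is positive definite, and $\nu_i \cdot \nu_j < 0$ for $i \neq j$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lem:Interior} and compactness, there are Riemannian metrics
$h_1, \dots, h_r$ on $M$ such that $B$ is everywhere interior to the cone
generated by the $h_i \otimes h_i$.
Then $B$ is a combination of these tensors with smooth positive coefficients,
first locally and then, by a partition of unity, globally.
Rescaling the $h_i$, we may assume $B = \sum h_i \otimes h_i$.

The bundle maps
\[
 \II : \Sym^2 TM \to \mathcal{N}, \qquad
 h = (h_1, \dots, h_r) : \Sym^2 TM \to \real^r
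\]
thus induce the same inner product.
They are injective, since the $h_i$ span $\Sym^2 T^*M$.
We can increase $r$ by replacing one $h_i$ with two copies of $h_i/\sqrt{2}$,
and we can increase the rank of $\mathcal{N}$ by adding zero coordinates.
So we may assume that $\mathcal{N}$ has rank $r$, and that the orthogonal
complements of the two images have rank greater than $n$.
These complements are stably isomorphic.
Stably isomorphic bundles of the same rank over an $n$-manifold are isomorphic
when that rank exceeds $n$.
We obtain an isometry $\real^r \to \mathcal{N}$ carrying $h$ to $\II$, that is,
an orthonormal frame $e_i$ with $e_i \cdot \II = h_i$.

Put $\nu_i = e_i - \eta \sum_j e_j$.
Then $\nu_i \cdot \nu_j = -2\eta + r\eta^2$ for $i \neq j$, and any small
$\eta > 0$ will do.
\end{proof}

\subsection{Polyhedral approximation}

Fix a Riemannian distance $d$ on $M$.
For $p \in M$, let $\ell_{p,i}$ be the linear form on $W$ which vanishes on $T_p$
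and equals $w \mapsto -\nu_i(p) \cdot w$ on $E$.
We call $i$ its \emph{color}.
By Lemma~\ref{Lem:Frame} and Taylor's formula, there are constants $C, d_0 > 0$
such that
\begin{equation}\label{eq:taylor}
 -C\,d(p,p')^2 \leq \ell_{p',i}(f(p)) \leq -C^{-1} d(p,p')^2
 \qquad \text{if } d(p,p') < d_0.
\end{equation}

For small $\delta > 0$, let $\mathcal{U}$ be the open disc bundle of radius
$\delta$ in $\mathcal{N}$.
Sending $(p,w)$ to the ray through $f(p) + w$ defines projective charts on
$\mathcal{U}$.
Choose a finite $\delta$-dense set $P \subset M$, and perturb the forms
$\ell_{p,i}$, $p \in P$, by less than $\delta^3$ into general position.
By this we mean that, in each chart, any $\dim W$ of them are independent, and
any $\dim E = r+1$ of their restrictions to $E$ are independent.
We put
\[
 F_i(p,w) = \max \{ \ell_{p',i}(f(p) + w) \mid p' \in P, \ d(p,p') < d_0 \}
\]
and
\[
 M' = \{ F_1 = \dots = F_r = 0 \} \subset \mathcal{U}.
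\]

\begin{lemma}\label{Lem:Graph}
If $\delta$ is small, then $M'$ is the graph of a continuous section of
$\mathcal{N}$.
It is a cell complex satisfying the hypotheses of Lemma~\ref{Lem:Family}.
\end{lemma}

\begin{proof}
With $d = d(p,p')$, we have
\[
 \ell_{p',i}(f(p)+w) + \nu_i(p) \cdot w
 = \ell_{p',i}(f(p)) + O(d\delta + \delta^3).
\]
By \eqref{eq:taylor} and the density of $P$, the maximum defining $F_i$ is
attained only at points $p'$ with $d = O(\delta)$.
Hence $F_i$ is locally the maximum of a fixed finite set of linear forms.
Also the function $F_i(p,w) + \nu_i(p) \cdot w$ is $O(\delta^2)$, and it is
Lipschitz in $w$ with constant $O(\delta)$.
Since the $\nu_i(p)$ form a basis of $\mathcal{N}_p$, the contraction principle
shows that the equations $F_i(p,w) = 0$ have a unique solution $w(p)$.
It is continuous in $p$ and of size $O(\delta^2)$.
This proves the first assertion.
It also proves condition (2) of Lemma~\ref{Lem:Family}, because $(p,w)$ projects
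to $x(p)$.

Locally, $\{ F_1 \leq 0, \dots, F_r \leq 0 \}$ is a simple convex polyhedron of
dimension $n + r$.
The set $M'$ is the union of those faces on which a form of every color
vanishes.
So $M'$ is locally a product of boundaries of orthants and a Euclidean space,
and it is a PL manifold.
Its cells are compact convex polytopes of diameter $O(\delta)$.
Exactly $r$ forms vanish on an $n$-cell, and exactly $r+1$ on a facet.
Condition (1) now follows from general position.
\end{proof}

\begin{lemma}\label{Lem:Angle}
If $\delta$ is small, and then $s > 0$ is small, the cone angle at every ridge
of $M'$ is less than $2\pi$.
\end{lemma}

\begin{proof}
Exactly $r+2$ forms vanish at an interior point $(p,w)$ of a ridge.
We regard them as independent vectors in the normal space to the ridge in the
hyperbolic space of $(W, Q_s)$.
This normal space is Euclidean of dimension $r + 2$.
The inner product of two of these forms, of colors $i \neq j$, is
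\[
 s^{-1}\bigl(\nu_i(p) \cdot \nu_j(p) + O(\delta)\bigr) + O(1),
\]
and so it is negative.

Suppose that a form $c$ is the only one of its color, and pass to its kernel.
The inner product of two other forms $a, b$ becomes
\[
 (a,b) - \frac{(a,c)(b,c)}{(c,c)} < (a,b).
\]
Thus forms of different colors still have negative inner products.
Repeating this, we reach one of two cases.

In the first case, three forms of one color remain in a 3-dimensional space.
The cross section of $M'$ is the boundary of a trihedral cone, and its angle is
less than $2\pi$.

In the second case, two forms $a_1, a_2$ of one color and two forms $b_1, b_2$
of another remain in a 4-dimensional space.
The cross section is
\[
 \{ \max(a_1,a_2) = 0 \} \cap \{ \max(b_1,b_2) = 0 \}.
\]
The first of these sets consists of two half-spaces with a common boundary
plane, and it unfolds isometrically onto $\real^3$.
Let $u_1, u_2$ be the inward unit normals to that plane in the two half-spaces.
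If $a_1, a_2$ are normalized to be unit vectors and $\phi$ is the angle between
them, then
\[
 u_1 + u_2 = -\frac{1 - \cos\phi}{\sin\phi}\,(a_1 + a_2).
\]
Hence $b_j(u_1) + b_j(u_2) > 0$.
This says that $b_j$ unfolds to a convex function on $\real^3$, with a true
corner along the plane.
Therefore $\{ \max(b_1,b_2) \leq 0 \}$ unfolds to a convex cone with four edges,
and the cross section is its boundary.
The cone angle is the perimeter of a convex spherical quadrilateral, which is
less than $2\pi$.
\end{proof}

Lemmas~\ref{Lem:Family}, \ref{Lem:Graph} and \ref{Lem:Angle} together give

\begin{theorem}\label{Thm:Seifert}
Every closed $n$-manifold which is Seifert fibered over a hyperbolic orbifold
supports a transition, analytic in $s$.
At $s = 0$ the vertical lines are the Seifert fibers, and the transverse
hyperbolic structure is that of the base.
\end{theorem}

\subsection{Products}

A cone structure is \emph{simple} if it is locally modeled on the double of a
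simple polytope \cite{RioloSeppi}.
On products we obtain simple structures by doubling a convex polyhedron
invariant under a lattice of $\Isom(\hyp)$.
Such polyhedra are dual to the Fuchsian convex bodies of \cite{Fillastre}, and
doubling is also used in \cite{RioloSeppi, Diaf}.
In this subsection the cells may have ideal vertices.

\begin{theorem}\label{Thm:Product}
Let $N = \hyp/\Gamma$ be a complete hyperbolic $(n-1)$-manifold of finite
volume.
Then $N \times S^1$ supports an analytic transition through simple cone
structures with compact singular set.
For $s > 0$ these are complete and of finite volume.
\end{theorem}

\begin{proof}
Assign equivariantly a future null vector $v$ to each parabolic point of
$\Gamma$, so that the horoballs $\{ -\langle v,x \rangle \leq 2 \}$ are
disjoint.
Remove from $N$ the images of the horoballs
$\{ -\langle v,x \rangle < 1/2 \}$, and call the compact remainder $N_0$.
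Take a finite $\delta$-dense subset of $N_0$, with $\delta$ small compared with
$1$ and with the injectivity radius on $N_0$.
Let $\mathcal{V} \subset V$ consist of its lifts to $\hyp$ and of the null
vectors, and put
\[
 \psi(x) = \min_{v \in \mathcal{V}} \, (-\langle v,x \rangle), \qquad
 \Pi = \{ (x,\tau) \mid x \in \hyp, \ |\tau| \leq \psi(x) \}.
\]
The function $\psi$ is positive and bounded on $\hyp$.
So $\Pi$ is a $\Gamma$-invariant, locally finite convex polyhedron in $X_s$ for
all small $|s|$.

At any point, the vectors attaining the minimum lie in distinct
$\Gamma$-orbits, and at most one of them is null.
In a removed horoball, only its own null vector attains the minimum.
These properties survive a small equivariant perturbation of the timelike
vectors in $V$.
A generic perturbation makes any $n+1$ vectors from distinct orbits, at most one
of them null, affinely independent.
Then $\Pi$ is simple.

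The double of $\Pi/\Gamma$ is homeomorphic to $N \times S^1$.
Its gluing maps are the elements of $\Gamma$ and the reflections in the facets
of $\Pi$.
By \eqref{eq:normal}, these reflections lie in $G_s$ and are analytic in $s$.
The singular ridges are the ridges of $\Pi$, which are spacelike and lie over
$N_0$.
Their dihedral angles are less than $\pi$, and tend to $\pi$ because each of the
sectors contains a vertical ray.
Finally, let $s > 0$.
Over a cusp, $\Pi$ is the region between two hyperplanes tangent at the
parabolic point.
Its quotient doubles to a hyperbolic cusp with compact cross section.
\end{proof}

\section{Collapse}

In this section $M$ is a closed $n$-manifold with a transition.
We work with the structure at $s = 0$.

\subsection{The vertical foliation}

A \emph{flow box} is a homeomorphism from an open set of $M$ to an open set of
$X_0$ which on each cell has the form
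\begin{equation}\label{eq:box}
 (x,\tau) \mapsto (Ax, \pm\tau + \lambda(x)),
\end{equation}
where $A \in \Isom(\hyp)$, and $\lambda$ is continuous, homogeneous and
piecewise linear.

We regard lengths of vertical segments as homogeneous functions of $x \in V$.
Consider the vertical segments joining two straight arcs, or a family of closed
vertical lines.
As long as they avoid the singular set, their length is linear in $x$.
By Lemma~\ref{Lem:Wedge}, when they pass across a singular ridge the length
changes by $-a\max(\xi,0)$ with $a \geq 0$.
We express this by saying that \emph{ridges produce concave corners}.

\begin{lemma}\label{Lem:Box}
Every point of $M$ lies in a flow box.
\end{lemma}

\begin{proof}
Let the point be interior to a cell $\rho$ of codimension $c$.
We use induction on $c$.
The cases $c \leq 2$ follow from (T1) and Lemma~\ref{Lem:Wedge}, so let
$c \geq 3$.

If $\rho$ is vertical, so are all the cells containing it.
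By (T1) and induction, the link of $\rho$ is a $(c-1)$-sphere with a nonsingular
projective structure.
It develops homeomorphically onto the standard sphere, and the structure is
nonsingular along $\rho$.

Suppose that $\rho$ is spacelike.
The cells containing $\rho$, taken modulo its span, form a cone $\mathcal{D}$
over a $(c-1)$-sphere.
This sphere is simply connected, and the holonomy about each ridge preserves
both $x$ and $\partial/\partial\tau$.
So $x$ induces a homogeneous map $\varpi : \mathcal{D} \to \real^{c-1}$, and
$\partial/\partial\tau$ induces a vector field along its fibers.
By induction there are flow boxes for these away from the apex.

The fiber $\varpi^{-1}(0)$ consists of the apex and finitely many rays, say $k$.
The set $Y = \varpi^{-1}(S^{c-2})$ is homeomorphic to the link minus $k$ points,
so it is connected.
By dilating a flow box about each ray, we identify the corresponding end of $Y$
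with the product of $S^{c-2}$ and a half-line.
After we cut off the ends, $\varpi$ becomes a proper submersion, also on the
boundary.
Hence it is a bundle over $S^{c-2}$ whose fibers are compact one dimensional
manifolds.

Suppose that $k = 0$.
Then the fibers are unions of circles.
The total length $\psi(w)$ of $\varpi^{-1}(w)$ is a continuous homogeneous
function on $\real^{c-1}$, positive for $w \neq 0$.
Since ridges produce concave corners, $\psi$ is concave on generic lines, and
therefore concave.
This contradicts $\psi(w) + \psi(-w) > 0 = 2\psi(0)$.

So $k > 0$.
The arcs which issue from one boundary sphere fill an open and closed subset.
Hence $k = 2$, and the fiber over each $w \neq 0$ is a single line.
Take the homogeneous coordinate $\tau$ of a flow box about one of the two rays,
and extend it by arc length along these lines.
Near the other ray, it differs from the coordinate there by a homogeneous
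piecewise linear function of $w$.
It therefore extends continuously to $\mathcal{D}$, and
\[
 (\varpi, \tau) : \mathcal{D} \to \real^{c-1} \times \real
\]
is a homeomorphism.
Pulling $\tau$ back to the star of $\rho$, we get a flow box $(x,\tau)$.
\end{proof}

The changes of flow boxes again have the form \eqref{eq:box}.
Thus the vertical lines form a one dimensional foliation $\mathcal{F}$ of $M$
with a transverse hyperbolic structure.

We can make $\mathcal{F}$ smooth, one box at a time.
Suppose that a union $U$ of boxes has a smooth structure in which $x$ is a
submersion and $\pm\partial/\partial\tau$ is a continuous nowhere vanishing
vector field.
On the part of the next box lying in $U$, approximate $\tau$, together with its
derivative along the leaves, by a smooth function $\tau'$.
Let the errors tend to zero at the frontier of $U$, and put $\tau' = \tau$ on
the rest of the box.
Then $(x,\tau')$ is a chart compatible with $U$, and the induction continues.

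We now recall the classification of such foliations.
We use coordinates $(z,b) \in \real^{n-2} \times \real$ on $\hyp$ in which the
metric is $e^{-2b}|dz|^2 + db^2$.

\begin{lemma}[Thurston, see \cite{Epstein}]\label{Lem:Epstein}
Let $\mathcal{F}$ be a smooth oriented one dimensional foliation of a closed
$n$-manifold $M$, with a transverse hyperbolic structure.
Its developing map $D : \widetilde{M} \to \hyp$ is a fiber bundle with connected
fibers, and one of the following holds.
\begin{enumerate}
\item The holonomy group $\Gamma$ is discrete, and $\mathcal{F}$ is a Seifert
fibration over $\hyp/\Gamma$.
\item $n \leq 4$, the leaves are lines, and $M$ is a bundle over the circle
whose fibers are tori.
In suitable coordinates the holonomy fixes the point $b = +\infty$, and the
fundamental group of the torus acts by a dense group of translations in $z$.
\end{enumerate}
\end{lemma}

\subsection{Exclusion of torus bundles}

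We pass to a double cover if necessary, so that $\mathcal{F}$ is oriented.
This affects neither the compactness of the leaves nor the discreteness of the
holonomy.
Suppose that we are in case (2), so that $n = 4$.
Fix a Riemannian metric on $M$ for which $D$ is a Riemannian submersion.

\begin{lemma}\label{Lem:Growth}
There are constants $C, \delta > 0$ with the following property.
Let $\gamma$ be a unit speed geodesic in $\hyp$, and let $\ell(t)$ be the
vertical distance, in the leaf over $\gamma(t)$, between two horizontal lifts of
$\gamma$ to $\widetilde{M}$.
Then for all $j \geq 0$,
\[
 \ell(j\delta) \leq C e^{j\delta} \, (1 + \ell(0) + \ell(\delta)).
\]
\end{lemma}

\begin{proof}
Cover $M$ by finitely many flow boxes, each the product of a ball in $\hyp$ and
an interval about $\tau = 0$, and each relatively compact in a larger flow box.
Choose $\delta$ so that every horizontal path of length $2\delta$ lies in one of
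them.
We claim that
\begin{equation}\label{eq:recursion}
 \ell(t+\delta) + \ell(t-\delta) \leq 2\cosh\delta \cdot \ell(t) + C_1,
\end{equation}
where $C_1$ depends only on the boxes.

Over $[t-\delta, t+\delta]$, each of the two lifts lies in a lifted box.
Let $L(x)$ be the vertical distance between the level sets $\{ \tau = 0 \}$ of
these two boxes.
Along $\gamma$ it differs from $\ell$ by a bounded amount.
We may assume that the two level sets are disjoint, since otherwise $L$ is
bounded.
By continuity, it is enough to estimate $L$ on a generic geodesic segment.

The function $L$ is piecewise linear, and the ridges between the two level sets
produce concave corners.
A convex corner can occur only where one of the two level sets bends or meets a
singular ridge.
Up to deck transformations, these level sets belong to a fixed finite family of
polyhedral hypersurfaces.
So the convex corners are bounded in number and in size, however far apart the
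boxes are.
Thus on our segment, $L$ is within a bounded distance of a concave homogeneous
function.
Since
\[
 \gamma(t+\delta) + \gamma(t-\delta) = 2\cosh\delta \cdot \gamma(t)
\]
in $V$, we obtain \eqref{eq:recursion}.

Put $m_j = \ell((j+1)\delta) - e^{-\delta}\ell(j\delta)$.
Then \eqref{eq:recursion} reads $m_j \leq e^{\delta} m_{j-1} + C_1$.
Hence $m_j \leq C_2 \, e^{j\delta}(1 + \ell(\delta))$, and the assertion follows
by summing a geometric series.
\end{proof}

\begin{lemma}\label{Lem:NoSol}
Case {\em (2)} does not occur.
\end{lemma}

\begin{proof}
Write $\pi_1(M) = \integer^3 \rtimes \integer$.
A generator of the second factor adds a constant $b_0$ to $b$, and acts on $z$
by a similarity of ratio $e^{b_0}$.
We have $b_0 \neq 0$, because the holonomy group acts cocompactly on $\hyp$.
Since $\integer^3 \otimes \real$ maps onto the $z$-plane, the monodromy has two
eigenvalues of modulus $e^{b_0}$.
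Its determinant is $\pm 1$, so the third has modulus $e^{-2b_0}$.
Let $\sigma$ be the coordinate along the third eigenvector.
Then $\pi_1(M)$ acts properly, cocompactly and isometrically on the space
$\mathcal{S}$ with coordinates $(z,\sigma,b)$ and metric
\[
 e^{-2b}|dz|^2 + e^{4b}d\sigma^2 + db^2.
\]
The action on the $\sigma$-lines is affine.
Using a partition of unity, we can therefore lift $D$ to a smooth equivariant
map $\widetilde{M} \to \mathcal{S}$.
This map is Lipschitz and proper, and it is a quasi-isometry.

Let $\gamma(t) = (0,t)$, and let $j$ be a large integer.
By properness, the leaf over $\gamma(j\delta)$ contains two points at which the
values of $\sigma$ differ by one.
A vertical segment of unit length in this leaf changes $\sigma$ by
$O(e^{-2j\delta})$.
For the horizontal lifts of $\gamma$ through the two points, we thus have
\[
 \ell(j\delta) \geq C_3^{-1} e^{2j\delta} - 1.
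\]

Along either lift, $|d\sigma/dt| = O(e^{-2t})$.
So at $t = 0$ and $t = \delta$, the values of $\sigma$ on the two lifts differ
by an amount bounded independently of $j$.
At these times the two lifts are at a bounded distance in $\widetilde{M}$.
Vertical distance is continuous on the closed set of pairs of points with the
same image under $D$.
By cocompactness, $\ell(0)$ and $\ell(\delta)$ are bounded.
Lemma~\ref{Lem:Growth} now gives $\ell(j\delta) = O(e^{j\delta})$, which is a
contradiction for large $j$.
\end{proof}

By Lemmas~\ref{Lem:Epstein} and \ref{Lem:NoSol}, the foliation $\mathcal{F}$ is
a Seifert fibration.
Combining this with Theorem~\ref{Thm:Seifert}, we arrive at

\begin{theorem}\label{Thm:Main}
Let $n \geq 4$.
A closed $n$-manifold supports a transition from hyperbolic to anti-de Sitter
geometry, with cone angles at most $2\pi$, if and only if it is homeomorphic to
a manifold Seifert fibered over a closed hyperbolic $(n-1)$-orbifold.
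In every such transition, the vertical lines of the half-pipe structure are the
fibers of a Seifert fibration.
\end{theorem}

\begin{remark}
In dimension three, the leaves of a torus bundle expand at the rate $e^{b}$.
Lemma~\ref{Lem:Growth} just permits this, in agreement with the examples of
\cite{DancigerIdeal}.
\end{remark}

\begin{remark}
Our singular sets are complexes of codimension two, as in \cite{RioloSeppi}.
The families in \cite{RioloSeppi} have the further features that all cone angles
are equal and that the path reaches an orbifold, and we claim neither for ours.
The question raised there, whether a hyperbolic cone 4-manifold of finite volume
can be deformed when its singular set is an embedded surface, is not answered
here.
\end{remark}

\end{document}
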